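\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\opt}{{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\title{Partitioning a Polygon With Holes Into Small Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of cutting a polygon into few connected pieces of bounded size. Abrahamsen and Rasmussen [SODA, 2025] gave constant-factor approximations for six size constraints in simple polygons and asked whether holes can be handled. So far, this was known only for pieces that fit in an axis-aligned unit square [Aamand et al., SoCG, 2026].

We extend their theorem to polygons with any number of holes for three more constraints: bounded perimeter, bounded geodesic diameter, and containment in a unit disk. For the perimeter, we obtain the factor $12$, whereas the published factor for simple polygons is $3728$. We also show that every factor below $3/2$ is NP-hard to achieve. For disks, and for pieces of bounded geodesic radius, we obtain the factor $1+\eps$. For the last two constraints, containment in a rotated unit square and bounded straight-line diameter, we obtain a constant factor provided that the pieces may exceed the size bound by an arbitrarily small fixed amount.
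\end{abstract}

\section{Introduction}

A plate that is too large for the machine that should make it has to be produced in parts, preferably few. Each part must be connected, so the windows, slots and bolt holes of the plate affect the answer. We model the plate as a polygon $P$ with $n$ corners and any number of holes. Abrahamsen and Rasmussen~\cite{AR} introduced six types of partitions into connected polygonal pieces, all with Steiner points allowed.
\begin{itemize}
\item In an \emph{aligned square}, \emph{rotated square} or \emph{disk} partition, every piece fits in an axis-aligned unit square, a unit square of any orientation or a disk of radius $1$, respectively.
\item In a \emph{straight diameter}, \emph{geodesic diameter} or \emph{perimeter} partition, the named quantity is at most $1$ for every piece. Geodesic distances are measured inside the piece.
\end{itemize}
They also suggested \emph{geodesic radius} partitions, where every piece has geodesic radius at most $1$. We write $\opt$ for the minimum number of pieces in a partition of the type under discussion.

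Since $\opt$ is not bounded in terms of $n$, there are two tasks. \emph{Estimation} with factor $\alpha$ asks for a number between $\opt$ and $\alpha\,\opt$, and \emph{construction} asks for a partition with at most $\alpha\,\opt$ pieces. The main theorem of~\cite{AR} solves both tasks with constant factors for all six types, in time $O(\poly n)$ and $O(\poly n+\opt\log n)$, provided that $P$ is simple. The factors are $13$ and $21$ for the two kinds of squares, $20+\pi/2$ for disks and straight diameter, $72$ for geodesic diameter and $3728$ for perimeter. Polygons with holes were left as an open problem.

Aamand et al.~\cite{Aamand} settled this problem for aligned squares. They gave an approximation scheme for covering a polygon with holes by such pieces, and proved that optimal covers and partitions have the same size. Browne and Kasthurirangan~\cite{BK} obtained the factors $15$ for geodesic diameter and $9$ for geodesic radius, again in simple polygons only. We know of no earlier approximation guarantee in polygons with holes for any of the types other than aligned squares. Table~\ref{tab} shows our results.

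\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Type & Factor & Estimation time & Construction time\\
\hline\hline
Perimeter & $12$ & $O(n)$ & $O(n^2+\opt\log n)$\\
\hline
Geodesic diameter & $O(1)$ & $O(\poly n)$ & $O(\poly n+\opt\log n)$\\
\hline
Disk, aligned square, & $O(1)$ & $O(\poly n)$ & $O(\poly n+\opt\log n)$\\
geodesic radius & $1+\eps$ & $\poly(n+\opt)$ & $\poly(n+\opt)$\\
\hline
Rotated square, straight diameter & $O_\eps(1)$ & -- & $O(\poly n+\opt\log n)$\\
(pieces of size $1+\eps$) & & &\\
\hline
\end{tabular}
\caption{Results for polygons with holes, where $\eps>0$ is fixed. The entries for aligned squares are essentially due to~\cite{Aamand}.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $P$ be a polygon with $n$ corners and any number of holes, and fix $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] For perimeter, geodesic diameter, disk, aligned square and geodesic radius partitions, $\opt$ can be estimated within an absolute constant factor in $O(\poly n)$ time, and a partition with $O(\opt)$ pieces can be constructed in $O(\poly n+\opt\log n)$ time.
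\item[(b)] For perimeter partitions, the factor is $12$ and the times are $O(n)$ and $O(n^2+\opt\log n)$.
\item[(c)] For disk, aligned square and geodesic radius partitions, a partition with at most $(1+\eps)\opt$ pieces can be constructed in $\poly(n+\opt)$ time.
\end{enumerate}
\end{theorem}

For the remaining two types, we fall short of the full extension and need a little slack in the size.

\begin{theorem}\label{thm:slack}
Fix $\eps\in(0,1]$ and consider rotated square or straight diameter partitions of a polygon with holes. In $O(\poly n+\opt\log n)$ time, one can construct a partition into $O_\eps(\opt)$ pieces, each of which fits in a square of side $1+\eps$ or has straight diameter at most $1+\eps$, respectively. Here $\opt$ refers to the original size bound $1$.
\end{theorem}

One might hope that every type has an approximation scheme in polygons with holes. This is false unless $\mathrm P=\mathrm{NP}$, so Theorem~\ref{thm:main}(b) is best possible up to the value of the constant.

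\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether a polygon with holes, with rational coordinates given in binary, has a perimeter partition into at most two pieces. Hence it is NP-hard to approximate $\opt$ within any factor below $3/2$.
\end{theorem}

The lower bounds on $\opt$ in the proof of Theorem~\ref{thm:main} never use that the pieces are interior-disjoint. The theorem therefore holds for the corresponding covering problems as well. For geodesic diameter, the covering problem was left open in~\cite{BK} even for simple polygons.

\subsection{Other related work}

Aligned square partitioning is NP-hard already for simple polygons~\cite{AS}. The analysis of local search through planar graphs is due to Mustafa and Ray~\cite{MR} and Chan and Har-Peled~\cite{CH}, and it was extended to non-piercing regions by Basu Roy, Govindarajan, Raman and Ray~\cite{BGRR}. From Aamand et al.~\cite{Aamand} we take the ideas of running local search over a continuum of pieces and of modifying the pieces near $\partial P$ to make them non-piercing. Kratochv\'il and Ueckerdt~\cite{KU} proved that point sets in pseudo-disks can be joined by disjoint connectors. Our Lemma~\ref{lem:convert} is a statement of the same kind, with obstacles and with a polynomial bound on the complexity.

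Chepoi, Estellon and Vax\`es~\cite{CEV} proved that a planar graph of diameter $2R$ is covered by a bounded number of balls of radius $R$. We use a generalization by Bousquet et al.~\cite{Bousquet}, and our factor for geodesic diameter depends on their constant.

\subsection{Technical overview}

The algorithms in~\cite{AR} begin by splitting $\partial P$ into $O(\opt)$ intervals that each fit in a piece. With holes this is impossible, since $\partial P$ can have far more than $\opt$ components. We use two other approaches.

For perimeter partitions (Section~\ref{sec:perimeter}), we cut $P$ into fields of perimeter at most $1$, controlling their total perimeter but not their number. We then string the fields on a band of zero width and cut the band into pieces. This shows that the perimeter and the area of $P$ determine $\opt$ up to a factor of $12$.

For the other types, we first compute a cover (Section~\ref{sec:covers}) and then remove the overlaps (Section~\ref{sec:pieces}). The danger in the second step is that giving a region to one piece may disconnect the others. For pieces in convex containers, we let each piece claim only a tree whose leaves no later piece can reach. Convexity then limits both the number of parts into which a later piece is broken and the complexity of these parts.

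\section{Preliminaries}

A \emph{polygon} is a compact connected region bounded by finitely many disjoint simple closed polygonal curves. Throughout, $L$ is the total length of $\partial P$ and $A$ is the area of $P$. We write $d$ for the geodesic distance in $P$, and a \emph{geodesic ball} is a closed ball with respect to $d$.

A \emph{proper partition} divides $P$ into interior-disjoint polygonal regions with connected interiors. These may have holes. As in~\cite{AR}, pieces are allowed to degenerate: a \emph{partition} is a limit of proper partitions that have the same combinatorial structure and whose corners converge. The size constraint applies to the limit. The perimeter of a piece is the total length of all its boundary edges, so a part of zero width is counted twice.

Our algorithms run on a real RAM that can extract roots of polynomials of bounded degree. Rounding is used only to locate points in grids and to round the final estimate.

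We use the following construction twice. Let $P$ be subdivided into convex cells. Suppose that we have $k$ pairwise disjoint connected subsets of $P$, made of slightly shrunken cells and of arcs drawn arbitrarily close to edges and vertices of the subdivision, and that every cell is used. The rest of $P$ consists of thin strips along edges and small patches at vertices. Give each strip to a set that runs alongside it, and then each patch to a neighbor. The result is a proper partition. In the limit, each of its $k$ pieces is the union of the cells, edges and vertices used by one of the sets. We call this \emph{closing the gaps}.

The \emph{grid partition} is obtained by overlaying $P$ with a grid of squares of side $1/4$ and triangulating the non-convex faces. It consists of $O(n+L+A)$ convex pieces of diameter less than $1/2$, and it is a partition of each of our types. It can be computed in $O((n+L+A)\log n)$ time by the sweep in~\cite[Section 4.1]{AR}. The next lemma shows that it is a constant-factor approximation when $P$ is very large.

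\begin{lemma}\label{lem:large}
If $P$ is the union of $k$ connected sets of straight diameter at most $2$, then $L+A=O(k+n^2)$.
\end{lemma}

\begin{proof}
Clearly $A=O(k)$. Mark points at spacing $3$ along each edge, and discard the marks within distance $4$ of a corner. A corner removes at most three marks from each edge, so at least $L/3-n-3n^2$ remain.

Suppose that one of the sets, $Q$, contains a mark $p$. The disk $D$ of radius $4$ around $p$ contains no corner, so the component of $P\cap D$ containing $Q$ is $D$ with some disjoint caps removed. An edge that meets $Q$ passes within distance $2$ of $p$, so its cap spans an angle of at least $120^\circ$. Thus $Q$ meets at most three edges, and it contains at most one mark from each. Hence at most $3k$ marks remain.
\end{proof}

\section{Computing perimeter partitions}\label{sec:perimeter}

The boundaries of the pieces cover $\partial P$, and a piece of perimeter at most $1$ has area at most $1/(4\pi)$. Therefore
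\begin{equation}\label{eq:lower}
\opt\ge\max\{L,\,4\pi A\}.
\end{equation}
We shall match this bound up to a constant. Rotate $P$ so that no edge is horizontal or vertical. A \emph{field} is a component of the intersection of $P$ with an axis-aligned rectangle. Every hole of a field is a hole of $P$, so interior-disjoint fields meet only along their outer boundaries.

\begin{lemma}\label{lem:fields}
$P$ can be divided into fields of perimeter at most $1$ whose perimeters sum to at most $\frac32(L+\frac{25}2A)$.
\end{lemma}

\begin{proof}
Draw horizontal lines at spacing $1/6$ and vertical lines at spacing $4$. Averaged over all shifts, their lengths inside $P$ are $6A$ and $A/4$. Choose shifts that achieve at most these lengths and avoid the corners of $P$. The lines cut $P$ into components, called \emph{tiles}, of total perimeter $M\le L+12A+A/2$.

Consider a tile whose non-vertical edges have total length $t$. Cut it by $\lfloor 3t/2\rfloor$ vertical lines so that each resulting slab contains less than $2/3$ of this length. As the inequality is strict, the lines can be chosen to avoid corners. Every resulting component is a field. Its vertical edges lie on two segments of length $1/6$, so its perimeter is at most $1$. Each line increases the sum of the perimeters by at most $1/3$. The increase for the tile is thus at most $t/2$, and the final sum is at most $3M/2$.
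\end{proof}

Next we group the fields along a tour, in the spirit of the area partitioning algorithm in~\cite[Section 5]{AR}.

\begin{lemma}\label{lem:merge}
If $P$ is divided into fields of perimeter at most $1$ and total perimeter $W$, then $P$ has a perimeter partition with at most $\lceil 4W\rceil$ pieces.
\end{lemma}

\begin{proof}
Call two fields adjacent if they share a segment, and take a rooted spanning tree of the adjacency graph. For each tree edge, choose a \emph{door} point in the interior of a shared segment. Split every field into a thin \emph{collar} along its outer boundary and the remaining connected \emph{core}.

Walk counterclockwise along the collar of the root. At the door to a child, traverse the collar of the child recursively, also counterclockwise, and then continue. The two fields traverse their shared segment in opposite directions. Hence the stretches of collar before and after each passage through a door are adjacent across that segment. This arranges all collars in a single band, and every consecutive part of the band is connected. We insert each core into this order at an interior point of a stretch of its own collar. Every consecutive part of the resulting sequence is still connected.

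Give the band weight $2$ per unit length, and give each core the perimeter of its field as weight. The total weight is at most $3W$. When the width of the collars tends to zero, the perimeter of a consecutive part tends to at most its weight.

Now cut the sequence greedily. We end a piece when its weight reaches $1$, or when the next core would raise its weight above $1$. In the latter case, we charge the unused capacity to that core. Each core is charged at most once, and by less than its weight, so the charges sum to at most $W$. If there are $k$ pieces, the first $k-1$ have total weight less than $3W$. Thus $k-1<3W+W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for perimeter partitions]
The two lemmas give a partition with at most $\lceil 6L+75A\rceil$ pieces. Since $6+75/(4\pi)<12$, inequality~\eqref{eq:lower} yields
\[
\opt\le\lceil 6L+75A\rceil\le 12\,\opt .
\]
This estimate is computed in $O(n)$ time.

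For the construction, note that the length of a family of grid lines inside $P$ is a piecewise linear function of the shift, with breakpoints where a line meets a corner. The best midpoint between consecutive breakpoints is at least as good as the average. Each midpoint is evaluated in $O(n)$ time by summing an arithmetic progression for each edge. The tiles have total complexity $O(n+\opt)$ by~\eqref{eq:lower}, and the sweep finds them in $O((n+\opt)\log n)$ time.

At most four edges of $P$ bound a given tile and cross its entire rectangle, since they cut off different corners of the rectangle. A tile containing $m$ corners of $P$ therefore has $O(m+1)$ edges and perimeter $O(m+1)$. A sweep divides it into fields in $O((m+1)^2)$ time, which sums to $O(n^2+\opt)$. Lemma~\ref{lem:merge} takes time linear in the complexity of the fields.
\end{proof}

\section{Computing the covers}\label{sec:covers}

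A \emph{container} is a disk or a convex polygon. A \emph{complete piece} of a container $C$ is a connected component of $P\cap C$. Every connected subset of $P\cap C$ lies in a complete piece of $C$.

\subsection{Disks, aligned squares and geodesic balls}

In this subsection, $\mathcal F$ is one of three families: the complete pieces of unit disks, the complete pieces of aligned unit squares, or the geodesic balls of a fixed radius $r\in\{1/2,1\}$. In the first two cases we assume that $P$ does not fit in one container, as the problem is otherwise trivial. We need the following known result.

\begin{lemma}[\cite{MR,CH} for (i), \cite{BGRR} for (ii); see also \cite{Aamand}]\label{lem:known}
There is a constant $c$ with the following property. Let $\mathcal L$ and $\mathcal O$ be finite covers of a finite set $X$ such that one of these conditions holds.
\begin{enumerate}
\item[(i)] There is a planar bipartite graph with sides $\mathcal L$ and $\mathcal O$ in which every $x\in X$ belongs to both ends of some edge.
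\item[(ii)] The members of $\mathcal L$ and $\mathcal O$ are closed topological disks in the plane. Any two boundaries meet in finitely many points, all of which are crossings, and the difference of any two members is connected or empty.
\end{enumerate}
If $|\mathcal L|\ge(1+\eps)|\mathcal O|$, where $0<\eps\le1$, then some set of at most $c/\eps^2$ members of $\mathcal L$ can be replaced by fewer members of $\mathcal O$ so that $X$ remains covered.
\end{lemma}

\begin{lemma}\label{lem:exchange}
The conclusion of Lemma~\ref{lem:known} holds with $P$ in place of $X$ for any two finite covers $\mathcal L,\mathcal O\subset\mathcal F$ of $P$.
\end{lemma}

\begin{proof}
Classify the points of $P$ by the members of $\mathcal L$ and $\mathcal O$ that contain them, and let $X$ consist of one point from each class. A subfamily covers $P$ if and only if it covers $X$.

\paragraph{Geodesic balls.}
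We verify (i) by the usual contraction of Voronoi cells; compare~\cite{CKM}. Form a plane graph by overlaying shortest paths from all points of $X$ to all centers. For each ball, attach a new leaf to its center by an edge of length $1$. The \emph{owner} of a vertex is the ball with the nearest leaf, where ties are broken by a fixed order of the balls. Each ball owns its leaf. It also owns every shortest path from a vertex it owns to that leaf. Contracting the vertices of each owner thus gives a planar graph, in which we keep the edges between $\mathcal L$ and $\mathcal O$.

Suppose that a ball $B$ contains $x\in X$, and let $y$ be on a shortest path from $x$ to the leaf of $B$. By the triangle inequality, the leaf of the owner of $y$ is no farther from $x$ than the leaf of $B$. So the owner of $y$ contains $x$. Join two such paths, one for a ball of $\mathcal L$ and one for a ball of $\mathcal O$. Somewhere along the resulting walk, the owner changes from $\mathcal L$ to $\mathcal O$. This gives the required edge.

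\paragraph{Disks and aligned squares.}
We modify the pieces so that (ii) holds. Replace the container of each piece by a slightly larger disk or aligned square in general position, and replace the piece by the component that contains it. By compactness, no piece gains a point of $X$ if the change is small enough. The boundaries of the containers now cross each other and $\partial P$ transversally, and no two of them meet on $\partial P$.

The outer boundary $\gamma_Q$ of a piece $Q$ is a Jordan curve made of arcs of the boundary of its container and of intervals of $\partial P$. Every hole of $Q$ is a hole of $P$. Give a thin collar just outside $P$ coordinates $(s,t)\in\partial P\times[0,1]$, and fix a small $\kappa>0$. The \emph{tent} over an interval $I\subset\partial P$ consists of the points $(s,t)$ where $s\in I$ and $t$ is at most $\kappa$ times the distance along $I$ from $s$ to the nearer end of $I$. Let $\widehat Q$ be $Q$ with its holes filled and with a tent added over each maximal interval of $\gamma_Q\cap\partial P$. Then $\widehat Q$ is a closed topological disk and $\widehat Q\cap P=Q$. Since all intervals have distinct endpoints, the boundaries of these disks meet only in crossings. It remains to show that $\widehat Q\setminus\widehat R$ is connected for any two pieces $Q$ and $R$.

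First, every point of $\widehat Q\setminus\widehat R$ outside $P$ can be joined to $Q\setminus R$ within $\widehat Q\setminus\widehat R$. This is clear in a hole filled by $Q$, from which $\widehat R$ removes only disjoint tents. From a point $(s,t)$ in a tent of $Q$, we go straight down to $(s,0)$ if $s\notin R$. Otherwise, we first descend with slope $\kappa$ until just past the nearer end of the interval of $R$ containing $s$. This keeps us above the tent of $R$ and inside the tent of $Q$.

Second, join two points of $Q\setminus R$ by a simple polygonal path in general position through the interior of $Q$. Let $D$ and $E$ be the containers of $Q$ and $R$. Consider a maximal subpath $\pi$ in $R$. Its endpoints $p,p'$ lie on $\partial E$ and in the interior of $D$. For two disks or two aligned squares, the part of $\partial E$ in the interior of $D$ is connected, so it contains an arc from $p$ to $p'$. This arc and $\pi$ bound one of the two parts into which $\pi$ divides $E$. By convexity, that part lies in the interior of $D$. It contains one of the two arcs of $\gamma_R$ from $p$ to $p'$.

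This arc of $\gamma_R$ lies in $P\cap D$ and contains $p$, so it lies in $Q$. Each of its intervals on $\partial P$ is strictly inside an interval of $Q$ or on a hole filled by $Q$. The corresponding arc of $\partial\widehat R$ is therefore in the interior of $\widehat Q$. We can thus avoid $\pi$ by following this arc just outside $\widehat R$. Doing so for every $\pi$ gives a path in $\widehat Q\setminus\widehat R$.
\end{proof}

\begin{lemma}\label{lem:cover}
For fixed $\eps$, a cover of $P$ by members of $\mathcal F$ whose size is within a factor $1+\eps$ of the minimum can be found in $\poly(n+L+A)$ time.
\end{lemma}

\begin{proof}
Start with one member of $\mathcal F$ containing each piece of the grid partition. Let $b=\lceil c/\eps^2\rceil$. As long as some set of at most $b$ members can be replaced by fewer members of $\mathcal F$, make the replacement. There are $O(n+L+A)$ replacements, and Lemma~\ref{lem:exchange} gives the approximation factor.

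To find a replacement, try all sets of at most $b$ members and treat the centers of the new members as unknowns. We express that a member contains a point $x$ by polynomially many polynomial inequalities of bounded degree, as follows.

For containers, fix a triangulation of $P$. The \emph{type} of a container is the set of triangles and edges that it meets. It is determined by the signs of $O(n)$ bounded-degree polynomials in the center, so there are polynomially many types. Every complete piece is the intersection of the container with a union of triangles, and the type determines these unions. We try every type and every complete piece for each new member, and require its center to realize the type.

For balls, precompute the geodesic distances between corners. A ball with center $z$ contains $x$ if and only if $z$ sees $x$ and $|zx|\le r$, or there are corners $u,v$ such that $z$ sees $u$, $v$ sees $x$, and $|zu|+d(u,v)+|vx|\le r$. Visibility and these inequalities have descriptions of the required form.

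The existence of a replacement is now a first-order sentence over the reals with $O(b)$ variables. For fixed $b$, it can be decided, and the centers found, in polynomial time~\cite{BPR}.
\end{proof}

The next lemma reduces geodesic diameter to geodesic radius.

\begin{lemma}\label{lem:rho}
There is an absolute constant $\rho$ such that every $Q\subseteq P$ with $d(x,y)\le1$ for all $x,y\in Q$ is covered by $\rho$ geodesic balls of radius $1/2$.
\end{lemma}

\begin{proof}
Bousquet et al.~\cite{Bousquet} proved that there is a constant $\rho$ such that any family of balls in a planar graph can be hit by $\rho\nu$ vertices, where $\nu$ is the maximum number of disjoint balls in the family.

Fix $\eta>0$ and a finite set $X\subseteq Q$ within geodesic distance $\eta$ of every point of $Q$. Overlay shortest paths between all pairs in $X$ to get a plane graph with, say, $m$ edges. Subdivide each edge of length $\ell$ into $\lceil N\ell\rceil$ equal edges. Any two points of $X$ are now at most $N+m$ edges apart, so the graph balls of radius $R=\lceil(N+m)/2\rceil$ around them intersect pairwise. Hence $\rho$ vertices hit all these balls. Every point of $X$ is within geodesic distance $R/N$ of one of those vertices. For large $N$, it follows that $\rho$ geodesic balls of radius $1/2+2\eta$ cover $Q$. Let $\eta\to0$ and use the compactness of $P$.
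\end{proof}

\subsection{Rotated squares and straight diameter}

Let $\mathcal C$ consist of the convex polygons that meet $P$, have their corners in $(\eps/3)\mathbb Z^2$, and satisfy the size constraint with $1+\eps$ in place of $1$. There are numbers $m$ and $\Delta$, depending only on $\eps$, such that each container in $\mathcal C$ has at most $m$ edges and meets at most $\Delta$ others.

\begin{lemma}\label{lem:slackcover}
A cover of $P$ by at most $(\Delta+1)\opt$ complete pieces of containers in $\mathcal C$ can be found in $\poly(n+L+A)$ time.
\end{lemma}

\begin{proof}
While there is an uncovered point $x\in P$, add all complete pieces that contain $x$. There are at most $\Delta+1$ of them. Let $Q$ be a piece of an optimal partition that contains $x$. The convex hull of the lattice squares meeting $Q$ is within distance $\sqrt2\eps/3<\eps/2$ of the convex hull of $Q$, so it belongs to $\mathcal C$. Hence this step covers all of $Q$, and there are at most $\opt$ steps.
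\end{proof}

\section{Constructing pieces from the covers}\label{sec:pieces}

\subsection{Pieces in containers}

\begin{lemma}\label{lem:convert}
Given a cover of $P$ by $k$ complete pieces, we can construct a partition of $P$ in which every piece lies in one of their containers, and in which the number of pieces is at most
\begin{enumerate}
\item[(a)] $k$, if the containers are all unit disks or all aligned unit squares;
\item[(b)] $m^\Delta k$, if each container is a convex polygon that has at most $m$ edges and meets at most $\Delta$ other containers.
\end{enumerate}
For fixed $m$ and $\Delta$, the running time is polynomial in $n+k$.
\end{lemma}

\begin{proof}
We translate the cover into a plane graph, from which we then cut out disjoint trees.

\paragraph{The graph.}
Triangulate $P$. If a complete piece $Y$ meets a triangle $\tau$, then $Y\cap\tau$ is the intersection of $\tau$ with the container of $Y$, so it is convex. Choose convex polygons $Y_\tau\subseteq Y\cap\tau$, possibly degenerate, that together cover $\tau$, and such that $Y_\tau$ and $Y_{\tau'}$ intersect whenever $Y$ meets a common edge of $\tau$ and $\tau'$. For polygonal containers, take $Y_\tau=Y\cap\tau$. For disks, fix a point of $Y$ on each edge that $Y$ meets, and form the Voronoi diagram of the centers of the complete pieces meeting $\tau$. Let $Y_\tau$ be the convex hull of the fixed points on $\partial\tau$ and the part of the Voronoi cell of $Y$ in $\tau$. In either case, $\bigcup_\tau Y_\tau$ is connected, and we discard $Y$ if it is empty. Overlay all these polygons and triangulate the result. Call the new triangles \emph{cells}.

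Let $H_0$ be the graph of this triangulation with one pendant path added inside each cell $\sigma$. The path starts at a corner of $\sigma$ and has two further vertices, drawn next to the other two corners. Its last vertex is the \emph{terminal} of $\sigma$. We place a slightly shrunken copy of $\sigma$ so that it touches the drawing only at the terminal. We also move the whole drawing slightly into the interior of $P$.

We maintain a plane graph $H$, initially $H_0$. Each vertex of $H$ is drawn very close to a vertex of the triangulation, called its \emph{position}. We say that a vertex is in a container $C$ if its position is, and we let $H[C]$ be the subgraph induced by these vertices. Let $C^+$ be $C$ with its radius increased, or its edges moved outwards, by a small amount common to all containers. If this amount is small and the drawing is accurate enough, then $H[C]$ is drawn in the interior of $C^+$ and all other vertices are drawn outside $C^+$.

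We also maintain a set of waiting \emph{candidates}. Each candidate has a container $C$ and is a component of $H[C]$. Initially, each $Y$ contributes the component containing the vertices of $\bigcup_\tau Y_\tau$. Every terminal then lies in a candidate. Moreover, a candidate containing the terminal of $\sigma$ contains the whole pendant path, so its container contains $\sigma$.

\paragraph{The algorithm.}
Process the containers one at a time. For the current container $C$, perform one \emph{round} for each of its candidates $R$. These candidates are vertex-disjoint, so their rounds do not affect each other.

At the start of the round, $R$ stops waiting. Call a terminal \emph{exposed} if it has not been taken and lies in no waiting candidate. We shall see that every exposed terminal belongs to $R$. If there is none, the round ends. Otherwise, start a tree $T$ by taking an exposed terminal $z_0$. While there is an exposed terminal $z$, do the following.
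\begin{enumerate}
\item Follow a path of $R$ from $z$ towards $z_0$ until the first vertex $w$ already used by $T$. In the current graph, this is a path $\alpha$ from $z$ to a vertex $w'$. The first time, $w'=z_0$. Later, $w'$ is a copy of $w$ drawn right next to $T$, and we prolong $\alpha$ to $T$ by a short link that crosses nothing.
\item Cut $H$ along $\alpha$. That is, replace $\alpha$ by two copies, one just to its left and one just to its right, and attach every other incident edge to the copy on its own side. The original $\alpha$ and the link become part of $T$, and $z$ is taken. Copies of terminals are ordinary vertices.
\item For each waiting candidate $Q$ that meets $\alpha$, let $\widetilde Q$ be the graph into which the cut turns $Q$. Replace $Q$ by those components of $\widetilde Q$ that contain a vertex outside $C$.
\end{enumerate}
A component discarded in step~3 lies in $C$ and contains a copy of a vertex of $\alpha$. As $R$ was a component of $H[C]$ at the start of the round, the terminals of the discarded component belong to $R$. Thus exposed terminals always belong to $R$, and none is exposed when the round ends.

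After the last round, all terminals have been taken by pairwise disjoint trees. Attach each shrunken cell to the tree that took its terminal, and close the gaps. This gives a partition with at most one piece per round, and the piece lies in the container of that round. To count the rounds and bound the size of $H$, we analyze step~3.

\begin{claim}
Let $D$ be the container of $Q$ in step~3.
(1) Two vertices of $Q$ drawn in the same component of $D^+\setminus C^+$ belong to the same component of $\widetilde Q$.
(2) No component of $\widetilde Q$ contains both copies of a vertex of $\alpha$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\beta$ be a maximal subpath of $\alpha$ in $Q$. We extend it at both ends until it first hits $\partial D^+$. Since $Q$ is a component of $H[D]$, a vertex just before or after $\beta$ on $\alpha$ is outside $D$. We can therefore extend along $\alpha$ unless $\beta$ contains an end of $\alpha$. It does not contain $z$, which was exposed. If it contains $w'$, then $Q$ descends from a candidate that contained $w$ but not $z_0$ at the start of the round. That candidate was a component of $H[D]$, so the part of $T$ between $w$ and $z_0$ has a vertex outside $D$. In this case, we extend along the link and $T$.

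The extended arc meets $Q$ exactly in $\beta$, lies in $C^+$, and divides $D^+$ into two sides. The two copies of $\beta$ are on different sides, and $\widetilde Q$ is drawn in $D^+$ and avoids the arc. This proves (2).

Let $x,y$ be as in (1). They are on the same side of the extended arc of every $\beta$. Take a path from $x$ to $y$ in $Q$ with as few edges outside $\alpha$ as possible. It meets each $\beta$ in at most one subpath. It arrives there from the side of $x$ and leaves to the side of $y$, which is the same side. Using the copy of $\beta$ on that side, for every $\beta$, gives a path in $\widetilde Q$.
\end{proof}

\paragraph{Counting.}
Vertices outside $C$ are never duplicated while $C$ is processed. By (1), all the rounds of $C$ together therefore replace a candidate with container $D$ by at most one candidate per component of $D^+\setminus C^+$. In case (a), this set is connected, so there are at most $k$ rounds. In case (b), it is a union of at most $m$ convex sets, one for each edge of $C^+$. A candidate is affected only by the at most $\Delta$ containers meeting its own, so there are at most $m^\Delta k$ rounds.

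By (2), a candidate never contains two copies of the same vertex of $H_0$. Each round thus adds $O(|H_0|)$ vertices and edges to $H$. The algorithm needs only the positions and the cyclic orders of edges at the vertices, so it runs in polynomial time.
\end{proof}

\subsection{Pieces of bounded geodesic radius}

Browne and Kasthurirangan~\cite{BK} observed that the geodesic Voronoi diagram turns a cover by balls into a partition. Its cells have curved edges, which we must straighten.

\begin{lemma}\label{lem:voronoi}
Given $k$ geodesic balls of radius $r$ that cover $P$, a partition of $P$ into at most $k$ polygonal pieces of geodesic radius at most $r$ can be constructed in $\poly(n+k)$ time.
\end{lemma}

\begin{proof}
Let $f(x)\le r$ be the geodesic distance from $x$ to the nearest center. Call the centers and the corners of $P$ \emph{anchors}. Join each anchor that is not a center to the next anchor on a shortest path to a nearest center. This gives a forest with one tree per center. The forest is plane, since switching paths at a crossing would give a shortest path that bends in the interior of $P$.

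The shortest path map of the centers~\cite{HS} can be computed in polynomial time, and it divides $P$ into \emph{sectors}. A sector is the union of the segments from an anchor $a$, its \emph{apex}, to a curve, its \emph{base}, and $f(x)=f(a)+|ax|$ throughout the sector. The base is either a segment of $\partial P$, or it is shared with a sector with another apex $b$. In the latter case, it lies on the line or hyperbola branch $f(a)+|ax|=f(b)+|bx|$. No anchor is in the interior of a sector or of a base. We subdivide so that no curved base crosses the line $ab$.

The forest avoids the interiors of the sectors. Indeed, by the switching argument, a forest edge entering a sector would run directly away from the apex. It would then have to continue past the base, where it would either leave $P$ or enter the opposite sector in the wrong direction.

Consider a curved base with endpoints $p,q$, and suppose that its branch bends around the focus $b$. The sector at $b$ is convex, so it contains the cap between the base and the chord $pq$. Move this cap to the sector at $a$. The two sectors become the triangles $apq$ and $bpq$. By convexity of the distance to $a$, every $x$ in $apq$ satisfies $f(a)+|ax|\le\max\{f(p),f(q)\}\le r$.

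Now $P$ is divided into triangles whose interiors avoid the forest. Shrink each triangle slightly, link it to its apex, and close the gaps. We obtain one piece for each tree. Every point of the piece reaches the center within the piece by a path of length at most $r$, by going to an apex if necessary and then following the tree.
\end{proof}

We can now finish the proofs of the algorithmic results.

\begin{proof}[Proof of Theorem~\ref{thm:slack} and the remaining cases of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:large}, we have $L+A\le c_0(\opt+n^2)$ for an absolute constant $c_0$. The algorithms of Sections~\ref{sec:covers} and~\ref{sec:pieces} therefore run in $\poly(n+\opt)$ time. We combine them as follows.
\begin{itemize}
\item For disks and aligned squares, Lemmas~\ref{lem:cover} and~\ref{lem:convert}(a) give at most $(1+\eps)\opt$ pieces. For geodesic radius, so do Lemmas~\ref{lem:cover} and~\ref{lem:voronoi} with $r=1$. This proves Theorem~\ref{thm:main}(c).
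\item For geodesic diameter, Lemma~\ref{lem:rho} shows that $\rho\,\opt$ balls of radius $1/2$ cover $P$. Lemmas~\ref{lem:cover} and~\ref{lem:voronoi} with $r=1/2$ give at most $(1+\eps)\rho\,\opt$ pieces of geodesic diameter at most $1$.
\item For rotated squares and straight diameter, Lemmas~\ref{lem:slackcover} and~\ref{lem:convert}(b) give at most $m^\Delta(\Delta+1)\opt$ pieces of size at most $1+\eps$.
\end{itemize}

It remains to obtain the running times in Theorems~\ref{thm:main}(a) and~\ref{thm:slack}. If $L+A\ge 2c_0n^2$, then $n+L+A=O(\opt)$. The grid partition then has $O(\opt)$ pieces and takes $O(\opt\log n)$ time, and a fixed multiple of $n+L+A$ serves as the estimate. Otherwise, the grid partition shows that $\opt=O(n^2)$. The algorithms above then take $O(\poly n)$ time, and the number of pieces they produce serves as the estimate in Theorem~\ref{thm:main}(a).
\end{proof}

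\section{Hardness of perimeter partitions}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the NP-hard \textsc{Partition} problem~\cite{GJ}: given positive integers $w_1,\dots,w_m$ with even sum $2w$, decide whether some of them sum to $w$. Put $s=2w$ and $\lambda=10ms+w$.

We build a plane graph $\Gamma$. Let $v_j=(8js,0)$ for $j=0,\dots,m$. Join $v_{j-1}$ to $v_j$ by an upper and a lower \emph{route} through the points $v_{j-1}+(4s,\pm3s)$. Each route has length $10s$. Inside the resulting rhombus, attach a horizontal \emph{spike} of length $w_j$ to $v_{j-1}$. Attach two \emph{left tails} of length $4\lambda$ to $v_0$ in the directions $(-4/5,\pm3/5)$, and two \emph{right tails} of length $2\lambda$ to $v_m$ in the directions $(4/5,\pm3/5)$.

Let $P=\Gamma+[-\eta,\eta]^2$, where $1/\eta$ is a sufficiently large constant multiple of $m$. This is a polygon with $m$ holes and rational coordinates of polynomial length. After scaling, we may take the bound on the perimeter of a piece to be $14\lambda+1$.

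Suppose that a subset sums to $w$. Give its spikes, the upper routes and the two upper tails to one piece, and the rest to the other. At each $v_j$, the edges of each piece are consecutive in the cyclic order, so a cut of length $O(\eta)$ separates them. Both pieces are connected, and each has perimeter $2(6\lambda+10ms+w)+O(m\eta)\le14\lambda+1$.

Conversely, suppose that there is a partition with at most two pieces. Then there is a proper one with perimeters at most $14\lambda+3/2$. Trimming $O(\eta)$ from both ends of each thickened edge of $\Gamma$ leaves pairwise disjoint rectangular corridors. For a piece $Q$, let $\ell(Q)$ be the total length, measured along the corridors, of the cross-sections that meet $Q$. Almost all these cross-sections contain two points of $\partial Q$, so
\[
\ell(Q)\le7\lambda+3/4.
\]
A piece containing the tips of both left tails, or of one left and both right tails, would have $\ell(Q)\ge8\lambda-O(\eta)$, which is too large. Hence there are two pieces, and each contains a left tip and a right tip. Being connected, each piece meets all cross-sections of these two tails and of one route in every rhombus. It also meets all cross-sections of every spike whose tip it contains. If these spikes have total length $u$, then
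\[
\ell(Q)\ge6\lambda+10ms+u-O(m\eta)=7\lambda+u-w-O(m\eta).
\]
Thus $u<w+1$, and so $u\le w$. Every spike has its tip in one of the two pieces, so $u=w$ for both.
\end{proof}

\section{Open questions}

The main remaining question is whether the slack in Theorem~\ref{thm:slack} can be removed. That would extend the theorem of~\cite{AR} to polygons with holes for all six types. Our proof needs the slack to bound the number of containers that overlap a given one.

For perimeter partitions with holes, the best achievable factor is between $3/2$ and $12$, assuming $\mathrm P\ne\mathrm{NP}$. Our reduction uses coordinates with many bits, and it would be interesting to know whether a strongly NP-hard gap exists. For geodesic diameter partitions with holes, we do not know whether there is an approximation scheme. Finally, the local search has a large exponent, and we would like to see constant-factor algorithms for disks and geodesic diameter that are as simple and fast as the one for the perimeter.

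\end{document}
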